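\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[linkcolor=blue, colorlinks=true]{hyperref}

\title[On the Gorenstein dimension of groups with unbounded torsion]{On the Gorenstein dimension of groups with unbounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Gcd}{\operatorname{Gcd}\nolimits}
\newcommand{\Ghd}{\operatorname{Ghd}\nolimits}
\newcommand{\cd}{\operatorname{cd}\nolimits}
\newcommand{\hd}{\operatorname{hd}\nolimits}
\newcommand{\Fcd}{\operatorname{\mathfrak{F}cd}\nolimits}
\newcommand{\ugd}{\operatorname{\underline{gd}}\nolimits}
\newcommand{\FH}{\mathfrak{F}H}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

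\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\begin{abstract}
We show that every countable group is the quotient, by an elementary abelian $p$-group, of a group of Gorenstein homological dimension at most one in characteristic $p$. We deduce that over a field of positive characteristic the Hirsch length of a soluble group does not determine its Gorenstein dimensions, and that finite Gorenstein cohomological dimension does not imply finite cohomological dimension relative to the finite subgroups. Over the integers, we construct finitely generated groups with a finite-dimensional classifying space for proper actions for which these two cohomological dimensions differ by an arbitrarily large amount. This disproves a published assertion that they agree whenever both are finite.
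\end{abstract}

\maketitle

\section*{Introduction}

The Gorenstein cohomological dimension $\Gcd_k G$ of a group $G$ extends the virtual cohomological dimension to groups which need not be virtually torsion-free. Bahlekeh, Dembegioti and Talelli proposed it as an algebraic measure of the dimension of proper actions \cite{BDT}. A second such measure is the $\FF$-cohomological dimension $\Fcd_k G$ of Nucinkis \cite{Nuc}, defined by homological algebra relative to the finite subgroups. If $\ugd G$ denotes the least dimension of a classifying space for proper actions, then
$$\Gcd_k G\leq \Fcd_k G\leq \ugd G.$$

The second inequality can be strict, even for groups with a cocompact classifying space \cite{LP}. The first has been expected to be an equality. Over $\Z$ it is one for groups of finite virtual cohomological dimension \cite{MPN}, \cite{BDT}. St.~John-Green \cite[Theorem 3.11]{SJG} states that it is an equality whenever $\Fcd_k G$ is finite, over any commutative ring $k$, and leaves open whether finiteness of $\Gcd_k G$ implies finiteness of $\Fcd_k G$.

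There is a parallel problem for soluble groups. Their homological dimension over a field equals the Hirsch length whenever it is finite \cite{KMP}. Emmanouil, Golfis and Ren ask whether the Hirsch length still determines the Gorenstein dimensions in the presence of torsion. They prove that it equals the Gorenstein homological dimension $\Ghd_k G$ for $k=\Z$ and $k=\mathbb{Q}$ \cite{EGR}.

We answer both questions in the negative for every field of positive characteristic, and we show that the equality stated in \cite{SJG} fails already over $\Z$. All our examples rest on the following result (see Theorem \ref{main} and Corollary \ref{type Phi}).

\begin{introtheorem}
Let $F$ be a countable free group, $Q=F/R$ a quotient of $F$, and $p$ a prime. Set $G=F/[R,R]R^p$.
\begin{itemize}
\item[(a)] If $k$ is a field of characteristic $p$, then $\Ghd_k G\leq 1$ and $\Gcd_k G\leq 2$. Moreover, $G$ is of type $\Phi_k$.
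\item[(b)] If $d\geq1$ and $\hd_{\Z[1/p]}Q\leq d$, then $\Ghd_\Z G\leq d$ and $\Gcd_\Z G\leq d+1$.
\end{itemize}
\end{introtheorem}

The kernel $L$ of $G\to Q$ is locally finite. Hence, for a module on which the finite subgroups have no higher homology, the homology of $G$ descends to $Q$. On the other hand, the extension is chosen so that the map from the mod $p$ homology of $G$ to that of $Q$ is zero in degrees at least two, with all twisted coefficients. Together these facts force the homology of such a module to vanish in those degrees.

Cohomology relative to the finite subgroups behaves differently, since it retains all the cohomology of a torsion-free $Q$. Applying this to a group of Bestvina and Mess \cite{BM}, we obtain the integral examples (see Theorem \ref{integral}).

\begin{introtheorem}
For every $r\geq1$ there is a finitely generated group $G$ with
$$\Gcd_\Z G\leq 2r+1 \qquad\textrm{and}\qquad \Fcd_\Z G=\ugd G=3r+1.$$
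\end{introtheorem}

In Remark \ref{gap} we locate a gap in the argument of \cite{SJG}. The Gorenstein dimension of these groups is only bounded in terms of $r$. Thus they do not decide whether finiteness of $\Gcd_\Z G$ implies finiteness of $\Fcd_\Z G$, and we do not address that integral question here.

In positive characteristic the difference can be infinite, and it appears already for metabelian groups. The next statement collects the results of Subsection \ref{soluble}.

\begin{introtheorem}
Let $k$ be a field of positive characteristic.
\begin{itemize}
\item[(a)] For all integers $1\leq d\leq h$ there is a finitely generated metabelian group $G$ of Hirsch length $h$ with $\Ghd_k G=d$.
\item[(b)] There is a countable metabelian group $G$ of type $\Phi_k$ and of infinite Hirsch length, with $\Gcd_k G\leq 2$ and $\Fcd_k G=\infty$. There is also a two-generator soluble group with these properties.
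\item[(c)] For every $h\geq2$ there is a finitely presented metabelian group $G$ of Hirsch length $2h$ with $\Ghd_k G\leq h+1$, $\Gcd_k G\leq h+2$ and $\Fcd_k G=2h+1$.
\end{itemize}
\end{introtheorem}

\section{Preliminaries}

Throughout, $p$ is a prime and $k$ is either $\Z$ or a field of characteristic $p$. We write $k_0$ for the prime ring of $k$, so that $k_0$ is $\Z$ or $\F_p$. Tensor products of modules carry the diagonal action, and we pass between left and right modules by inversion.

\subsection{Gorenstein dimensions}

A $kG$--module is \textit{Gorenstein projective} if it is a module of cycles in an acyclic complex $T$ of projective modules such that $\Hom_{kG}(T,P)$ is acyclic for every projective $P$. It is \textit{Gorenstein flat} if it is a module of cycles in an acyclic complex $T$ of flat modules such that $I\otimes_{kG}T$ is acyclic for every injective $I$.

\begin{definition}
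The \textit{Gorenstein cohomological dimension} $\Gcd_k G$ is the least length of a resolution of the trivial module $k$ by Gorenstein projective $kG$--modules. The \textit{Gorenstein homological dimension} $\Ghd_k G$ is defined in the same way with Gorenstein flat modules.
\end{definition}

We will use three standard facts.
\begin{itemize}
\item[(G1)] If $N$ has finite projective dimension over $kG$, then $H^j(G;N)=0$ for $j>\Gcd_k G$ \cite[Theorem 2.20]{Hol}.
\item[(G2)] If $H\leq G$, then $\Ghd_k H\leq\Ghd_k G$ \cite[Proposition 4.1]{RY}. Moreover, $\Ghd_k H=\hd_k H$ when the latter is finite (see \cite[Section 3]{EGR}).
\item[(G3)] Every flat module over a countable ring has projective dimension at most one \cite{Sim}.
\end{itemize}

Following Talelli \cite{Tal} and Mazza and Symonds \cite{MS}, we say that $G$ is of \textit{type $\Phi_k$} if a $kG$--module has finite projective dimension as soon as its restrictions to all finite subgroups do.

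\subsection{Bounded functions}

\begin{definition}
A $\Z G$--module $M$ is \textit{$\FF$-acyclic} if $H_q(H;M)=0$ for every finite subgroup $H$ of $G$ and every $q>0$.
\end{definition}

Homology commutes with directed unions of groups. Hence an $\FF$-acyclic module $M$ satisfies $H_q(L;M)=0$ for every locally finite subgroup $L$ and every $q>0$.

Let $B=B(G,\Z)$ be the module of bounded functions $G\to\Z$, with action $(g\varphi)(x)=\varphi(g^{-1}x)$; see \cite{KT}. It is free abelian by a theorem of N\"obeling \cite{Nob}. The inclusion $\Z\to B$ of the constant functions is split over $\Z$ by evaluation at $1$.

\begin{lemma}\label{B acyclic}
For every $\Z G$--module $V$, the module $V\otimes B$ is $\FF$-acyclic.
\end{lemma}

\begin{proof}
Let $H$ be a finite subgroup and write $G=\bigsqcup_{h\in H}hU$. Let $B_U$ consist of the functions supported on $U$. Then $V\otimes B=\bigoplus_{h\in H}h(V\otimes B_U)$. So as an $H$--module, $V\otimes B$ is induced from the trivial subgroup.
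\end{proof}

The following criterion is known; see \cite{CK}, \cite{BDT} and \cite{RY}. We include the proof, since it is the source of all our upper bounds.

\begin{proposition}\label{criterion}
Let $G$ be a countable group and $d\geq 0$. Suppose that $H_j(G;V\otimes B)=0$ for all $j>d$ and all $k_0G$--modules $V$. Then $\Ghd_k G\leq d$ and $\Gcd_k G\leq d+1$.
\end{proposition}

\begin{proof}
Since $B$ is free abelian, $\Tor_j^{k_0G}(V,k_0\otimes B)\cong H_j(G;V\otimes B)$. Thus $k_0\otimes B$ has flat dimension at most $d$ over $k_0G$, and by (G3) it has projective dimension at most $d+1$. The same bounds hold for the $kG$--module $A=k\otimes B$. Both $A$ and $\overline{A}=A/k$ are free over $k$. In the rest of the proof, unadorned tensor products are taken over $k$.

Let $P_*$ be a free resolution of $k$ over $kG$, with syzygies $K_0=k,K_1,K_2,\ldots$. Then $P_*\otimes A$ is a free resolution of $A$. Hence $K_n\otimes A$ is flat for $n\geq d$ and projective for $n\geq d+1$. Fix $n\in\{d,d+1\}$, and splice the resolution $P_{\geq n}$ of $K_n$ with the exact sequences
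$$0\to K_n\otimes\overline{A}^{\otimes i}\to K_n\otimes\overline{A}^{\otimes i}\otimes A\to K_n\otimes\overline{A}^{\otimes i+1}\to0,\qquad i\geq0.$$
We obtain an acyclic complex $T$ which has $K_n$ as a module of cycles. Tensoring with a $k$-free module preserves flat modules and projective modules. So the terms of $T$, and the cycles of the acyclic complex $T\otimes A$, are flat if $n=d$ and projective if $n=d+1$.

Suppose that $n=d$, and let $I$ be injective. The monomorphism $I\to I\otimes A$ splits. Hence $I\otimes_{kG}T$ is a summand of $(I\otimes A)\otimes_{kG}T\cong I\otimes_{kG}(T\otimes A)$, which is acyclic. Thus $K_d$ is Gorenstein flat.

Suppose that $n=d+1$, and let $P$ be projective. The epimorphism $\Hom_k(A,P)\to P$ splits. Hence $\Hom_{kG}(T,P)$ is a summand of $\Hom_{kG}(T\otimes A,P)$, which is acyclic because $T\otimes A$ is contractible. Thus $K_{d+1}$ is Gorenstein projective.
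\end{proof}

\subsection{Cohomology relative to the finite subgroups}

An exact sequence of $kG$--modules is \textit{$\FF$-split} if it splits over every finite subgroup. A module is \textit{$\FF$-projective} if it is a summand of a sum of modules induced from finite subgroups. The dimension $\Fcd_k G$ is the least length of an $\FF$-split resolution of $k$ by $\FF$-projective modules. Any such resolution computes the relative cohomology $\FH^*(G;-)$ of \cite{Nuc}.

Let $X$ be a model for $\underline{E}G$, the classifying space for proper actions. Then $X$ is equivariantly contractible for each finite subgroup, so its cellular chain complex is a resolution of this kind. Therefore
\begin{equation}\label{relative}
\FH^*(G;M)=H^*\Hom_{\Z G}(C_*(X),M)
\end{equation}
for every $kG$--module $M$. In particular, if $\FH^j(G;M)\neq0$ for some $kG$--module $M$, then $\Fcd_k G$, $\Fcd_\Z G$ and $\ugd G$ are all at least $j$.

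A $G$-map $EG\to X$ identifies $\FH^1(G;M)$ with the subgroup of $H^1(G;M)$ formed by the classes which vanish on every finite subgroup. Finally, let $L$ be a countable locally finite group, written as the union of an ascending chain of finite subgroups. The Bass--Serre tree of this chain is a model for $\underline{E}L$, and its quotient by $L$ is a ray.

\section{Extensions by the Relation Module}\label{section 2}

In this section, $F$ is a countable free group and $Q=F/R$. We set
$$E_p(Q)=F/[R,R]R^p\qquad\textrm{and}\qquad L=R/[R,R]R^p,$$
suppressing the presentation from the notation. Then $L$ is an elementary abelian $p$-group, and we have an extension
$$1\to L\to E_p(Q)\to Q\to1.$$

The next lemma is a form of the cup product reduction theorem of Eilenberg and Mac~Lane \cite{EM}.

\begin{lemma}\label{edge}
Let $V$ be an $\F_pQ$--module. Then the map $H_j(E_p(Q);V)\to H_j(Q;V)$ is zero for all $j\geq2$.
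\end{lemma}

\begin{proof}
Consider the Lyndon--Hochschild--Serre spectral sequence of $1\to R\to F\to Q\to1$ with coefficients in $V$. Since $R$ is free, it has only two rows, and $H_1(R;V)=R_{\mathrm{ab}}\otimes V$. Since $H_j(F;V)=0$ for $j\geq2$, the differential
$$d^2\colon H_j(Q;V)\to H_{j-2}(Q;R_{\mathrm{ab}}\otimes V)$$
is injective for $j\geq2$.

The projection $F\to E_p(Q)$ maps this spectral sequence to that of $1\to L\to E_p(Q)\to Q\to1$. As $pV=0$, we have $R_{\mathrm{ab}}\otimes V=L\otimes V=H_1(L;V)$. So the comparison map is an isomorphism on rows $0$ and $1$ of the second page. It follows that $d^2$ is injective on $E^2_{j,0}$ in the second spectral sequence as well. Hence $E^\infty_{j,0}=0$ for $j\geq2$, and this term is the image of the map in the statement.
\end{proof}

\begin{proposition}\label{vanishing}
Let $G=E_p(Q)$, and let $M$ be an $\FF$-acyclic $\F_pG$--module. Then $H_j(G;M)=0$ for all $j\geq2$.
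\end{proposition}

\begin{proof}
Since $L$ is locally finite, $H_q(L;M)=0$ for $q>0$. Hence the natural map $H_j(G;M)\to H_j(Q;M_L)$ is an isomorphism, where $M_L$ denotes the coinvariants. This map factors as
$$H_j(G;M)\to H_j(G;M_L)\to H_j(Q;M_L),$$
and the second arrow is zero for $j\geq2$ by Lemma \ref{edge}.
\end{proof}

\begin{theorem}\label{main}
Let $G=E_p(Q)$.
\begin{itemize}
\item[(a)] If $k$ is a field of characteristic $p$, then $\Ghd_k G\leq1$ and $\Gcd_k G\leq2$.
\item[(b)] If $d\geq1$ and $\hd_{\Z[1/p]}Q\leq d$, then $\Ghd_\Z G\leq d$ and $\Gcd_\Z G\leq d+1$.
\end{itemize}
\end{theorem}

\begin{proof}
For a $\Z G$--module $V$, set $\mathcal{H}_j(V)=H_j(G;V\otimes B)$. Since $B$ is free abelian, $\mathcal{H}_*$ takes short exact sequences to long exact sequences. It also commutes with direct limits.

$(a)$ If $pV=0$, then $\mathcal{H}_j(V)=0$ for $j\geq2$ by Lemma \ref{B acyclic} and Proposition \ref{vanishing}. Now apply Proposition \ref{criterion}.

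$(b)$ By taking extensions and direct limits, the vanishing in $(a)$ extends to all modules $V$ in which every element is killed by a power of $p$. For an arbitrary $V$, let $\overline{V}$ be the image of $V\to V[1/p]$. The kernel and the cokernel of this map are modules of the kind just described. Hence both maps in
$$\mathcal{H}_j(V)\to\mathcal{H}_j(\overline{V})\to\mathcal{H}_j(V[1/p])$$
are injective for $j\geq2$. By Lemma \ref{B acyclic}, the last group is $H_j(Q;(V[1/p]\otimes B)_L)$. The coefficients here form a $\Z[1/p]Q$--module, so this group is zero for $j>d$. Thus $\mathcal{H}_j(V)=0$ for $j>d$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{corollary}\label{type Phi}
Let $k$ be a field of characteristic $p$. Then $G=E_p(Q)$ is of type $\Phi_k$.
\end{corollary}

\begin{proof}
Let $M$ be a $kG$--module of finite projective dimension over each finite subgroup $H$. As $kH$ is self-injective, $M$ is projective over $kH$. Let $V$ be any $kG$--module and set $N=\Hom_k(M,V)$. Then $N$ is projective over $kH$, and hence over $\F_pH$, for every finite $H$. So $U\otimes_{\F_p}N$ is $\FF$-acyclic for every $\F_pG$--module $U$. By Proposition \ref{vanishing},
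$$\Tor_j^{\F_pG}(U,N)=H_j(G;U\otimes_{\F_p}N)=0\qquad\textrm{for }j\geq2.$$
By (G3), $N$ has finite projective dimension over $\F_pG$. Since $\Gcd_{\F_p}G\leq2$, fact (G1) gives $\Ext^j_{kG}(M,V)=H^j(G;N)=0$ for $j>2$. Thus $M$ has projective dimension at most $2$.
\end{proof}

\section{Groups with a Locally Finite Normal Subgroup}

In this section we consider an arbitrary extension
$$1\to L\to G\to Q\to1$$
with $L$ countable and locally finite and $Q$ torsion-free. Note that every finite subgroup of $G$ lies in $L$. We fix a model $X$ for $\underline{E}G$, which is also a model for $\underline{E}L$.

\begin{lemma}\label{lower bound}
For every $kQ$--module $V$ we have $\FH^*(G;V)\cong H^*(Q;V)$. In particular, $\Fcd_k G\geq\cd_k Q$.
\end{lemma}

\begin{proof}
The space $X/L$ is homotopy equivalent to a ray, so it is contractible. The stabilizers of its cells in $Q$ are images of finite groups, so they are trivial. Thus $X/L$ is a model for $EQ$. Since $\Hom_{\Z G}(C_*(X),V)=\Hom_{\Z Q}(C_*(X/L),V)$, the result follows from (\ref{relative}).
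\end{proof}

This bound would already give a gap between the two dimensions. We now compute the exact value. The argument is a characteristic $p$ variant of one given by Golfis \cite[Lemma 1 and Proposition 1]{Gol} for integral cohomology with free coefficients.

\begin{proposition}\label{exact}
Let $k$ be a field of characteristic $p$, and suppose that $L$ is an infinite $p$-group. Suppose that $Q$ has a finite $n$-dimensional classifying space and that $H^n(Q;kQ)\neq0$. Then
$$\Fcd_k G=\Fcd_\Z G=\ugd G=n+1.$$
\end{proposition}

\begin{proof}
Any group containing $L$ with finite index is countable and locally finite, so it has a one-dimensional classifying space for proper actions. Hence $\ugd G\leq n+1$ by \cite[Theorem 5.16]{Luc}. It remains to find a $kG$--module $P$ with $\FH^{n+1}(G;P)\neq0$.

Let $Y$ be the universal cover of the given classifying space of $Q$. Finite subgroups of $G$ act trivially on $Y$, so $Y\times X$ is a model for $\underline{E}G$. For a $kG$--module $P$ we have
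$$\Hom_{\Z G}(C_*(Y)\otimes C_*(X),P)=\Hom_{\Z Q}\big(C_*(Y),\Hom_{\Z L}(C_*(X),P)\big).$$
This gives a spectral sequence $H^a(Q;\FH^b(L;P))\Rightarrow\FH^{a+b}(G;P)$, concentrated in the range $a\leq n$, $b\leq1$. Therefore
\begin{equation}\label{corner}
\FH^{n+1}(G;P)\cong H^n(Q;\FH^1(L;P)).
\end{equation}

Write $L$ as the union of a strictly ascending chain $L_1<L_2<\cdots$ of finite subgroups, and set $P=\bigoplus_{i\geq1}k[G/L_i]$. Let $e_i\in P$ be the trivial coset in the $i$-th summand. Let $\epsilon_i\colon P\to kQ$ be the $G$-map with $\epsilon_i(e_i)=1$ which is zero on the other summands. Suppose that $H\leq L$ is finite and $|H|>|L_i|$. Then each $H$-orbit in $G/L_i$ has size divisible by $p$, and it maps to a single element of $Q$. Hence $\epsilon_i(P^H)=0$.

An element of $\FH^1(L;P)$ is represented by a crossed homomorphism $c\colon L\to P$ which is principal on each finite subgroup $H$, say $c(l)=(l-1)a_H$ for $l\in H$. Define
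$$\theta_i(c)=\epsilon_i(a_H)\in kQ,\qquad\textrm{where }|H|>|L_i|.$$
The element $a_H$ is unique up to $P^H$, and any two finite subgroups of $L$ lie in a third. So $\theta_i(c)$ does not depend on the choices. If $c$ is principal, then $\theta_i(c)=0$ for almost all $i$. We obtain a $k$-linear map
$$\theta\colon\FH^1(L;P)\to W=\Big(\prod_{i\geq1}kQ\Big)\Big/\Big(\bigoplus_{i\geq1}kQ\Big).$$
For $g\in G$, the crossed homomorphism $l\mapsto gc(g^{-1}lg)$ is given on $H$ by the element $ga_{g^{-1}Hg}$. Hence $\theta$ is $Q$-equivariant.

Now consider $c_0(l)=\sum_i(l-1)e_i$. This is a finite sum for each $l\in L$, and $c_0$ is given on $L_j$ by the element $e_1+\cdots+e_{j-1}$. Thus $\theta_i(c_0)=1$ for all $i$. It follows that the diagonal map $kQ\to W$ factors through $\FH^1(L;P)$.

The functor $H^n(Q;-)$ is right exact, and it commutes with sums and products. So it takes the diagonal map to the diagonal map $D\to\prod D/\bigoplus D$, where $D=H^n(Q;kQ)\neq0$. This map is nonzero, and therefore so is the group (\ref{corner}).
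\end{proof}

\section{Examples and Computations}

\subsection{Integral coefficients}

Consider the right-angled Coxeter group of a flag triangulation of the real projective plane, and let $\Gamma$ be a torsion-free subgroup of finite index. The quotient of the Davis complex by $\Gamma$ is a finite $3$-dimensional classifying space, and $H^3(\Gamma;\Z\Gamma)\cong\Z/2$. This example is due to Bestvina and Mess \cite{BM}; see also \cite[Section 8.5]{Dav}.

For a commutative ring $S$ we then have $H^3(\Gamma;S\Gamma)\cong S/2S$. Hence $H^3(\Gamma;\F_2\Gamma)\neq0$, while $\cd_{\Z[1/2]}\Gamma\leq2$.

\begin{theorem}\label{integral}
Let $r\geq1$, and let $G=E_2(\Gamma^r)$ be defined by a presentation of $\Gamma^r$ with finitely many generators. Then $G$ is finitely generated, and
$$\Gcd_\Z G\leq2r+1,\qquad\Fcd_\Z G=\ugd G=3r+1.$$
\end{theorem}

\begin{proof}
Set $Q=\Gamma^r=F/R$. We have $\hd_{\Z[1/2]}Q\leq2r$, so the first inequality follows from Theorem \ref{main}$(b)$.

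The group $Q$ has a finite classifying space of dimension $3r$, and $H^{3r}(Q;\F_2Q)\neq0$ by the K\"unneth formula. Since $Q$ is infinite and not free, $R$ is a nontrivial normal subgroup of infinite index in $F$. So $R$ has infinite rank, and $L$ is infinite. Now apply Proposition \ref{exact}.
\end{proof}

\begin{remark}\label{gap}
Theorem \ref{integral} contradicts \cite[Theorem 3.11]{SJG}, whose proof relies on \cite[Proposition 3.9]{SJG} (we use the numbering of the arXiv version). There, a chain map from a complete projective resolution $T'$ to an $\FF$-complete resolution $T$ is obtained from the comparison theorem for complete resolutions. That theorem needs the complexes $\Hom_{\Z G}(T',T_i)$ to be acyclic. They are acyclic if the $T_i$ are projective, but here the $T_i$ are only $\FF$-projective. For example, if $G$ is finite, then $\Z$ is $\FF$-projective and $\Hom_{\Z G}(T',\Z)$ computes Tate cohomology.
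\end{remark}

\subsection{Soluble groups}\label{soluble}

From now on, $k$ is a field of characteristic $p$. We define $E_p(\Z^h)$ using the free group of rank $h$. It is a finitely generated metabelian group of Hirsch length $h$.

\begin{lemma}\label{subadditive}
Let $G$ be a countable group with a normal subgroup $N$ such that $G/N\cong\Z^c$. Suppose that $N$ is an ascending union of groups of the form $E_p(Q)$. Then $\Ghd_k G\leq c+1$ and $\Gcd_k G\leq c+2$.
\end{lemma}

\begin{proof}
Let $M$ be an $\FF$-acyclic $\F_pG$--module. By Proposition \ref{vanishing} and passage to the direct limit, $H_j(N;M)=0$ for $j\geq2$. The Lyndon--Hochschild--Serre spectral sequence gives $H_j(G;M)=0$ for $j>c+1$. We conclude by Lemma \ref{B acyclic} and Proposition \ref{criterion}.
\end{proof}

\begin{proposition}
Let $1\leq d\leq h$. The finitely generated metabelian group $G=\Z^{d-1}\times E_p(\Z^{h-d+1})$ has Hirsch length $h$, and $\Ghd_k G=d$.
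\end{proposition}

\begin{proof}
Lemma \ref{subadditive} gives $\Ghd_k G\leq d$. Since $G$ contains $\Z^d$, equality holds by (G2).
\end{proof}

\begin{proposition}
Let $Q$ be a free abelian group of countably infinite rank, or the wreath product $\Z\wr\Z$ with its two standard generators. Then $G=E_p(Q)$ is a soluble group of type $\Phi_k$ and of infinite Hirsch length, with $\Gcd_k G\leq2$ and $\Fcd_k G=\infty$. In the first case $G$ is metabelian, and in the second it has two generators.
\end{proposition}

\begin{proof}
In both cases $Q$ is torsion-free and contains $\Z^n$ for every $n$, so $\cd_k Q=\infty$. The result follows from Theorem \ref{main}, Corollary \ref{type Phi} and Lemma \ref{lower bound}.
\end{proof}

To obtain finitely presented examples, we adapt Baumslag's embedding of metabelian groups \cite{Bau} so that it preserves our non-split extension.

We use the following theorem of Bieri and Strebel \cite[Theorem A and Proposition 2.1]{BS}. Let $\Lambda$ be a finitely generated abelian group and $A$ a finitely generated $\Z\Lambda$--module. Suppose that for each nonzero homomorphism $\chi\colon\Lambda\to\mathbb{R}$ there is an element $\lambda\in\Z\Lambda$ acting as the identity on $A$, such that one of $\pm\chi$ is positive on the support of $\lambda$. Then every extension of $\Lambda$ by $A$ is finitely presented.

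\begin{proposition}
For every $h\geq2$ there is a finitely presented metabelian group $G$ of Hirsch length $2h$ such that
$$\Ghd_k G\leq h+1,\qquad\Gcd_k G\leq h+2,\qquad\Fcd_k G=2h+1.$$
\end{proposition}

\begin{proof}
Let $Q=\Z^h$ have basis $x_1,\ldots,x_h$, and let $S=\F_pQ$. Define $\partial\colon S^h\to S$ by sending the $i$-th basis vector to $x_i-1$. This is the boundary map of the Cayley graph of $Q$, whose fundamental group is $R$. So $\Ker\partial=L$. Sending a word to the $1$-chain and the endpoint of its path gives the Magnus embedding
$$E_p(Q)\cong E=\{(v,q)\in S^h\rtimes Q\mid\partial v=q-1\}.$$

Set $s_i=x_i^2-x_i+1$, $s=s_1\cdots s_h$ and $S'=S[1/s]$. The polynomials $x_1,\ldots,x_h,s_1,\ldots,s_h$ are pairwise coprime and nonconstant. So they generate a free abelian group $\Lambda$ of rank $2h$ in the units of $S'$. Extend $\partial$ to $S'^h$ and define
$$G=\{(v,q)\in S'^h\rtimes\Lambda\mid\partial v=q-1\}.$$
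This is a subgroup of $S'^h\rtimes\Lambda$. Every element of $\Lambda$ is congruent to $1$ modulo the ideal $(x_1-1,\ldots,x_h-1)$, so $G\to\Lambda$ is surjective. Its kernel is $A=L[1/s]$, an infinite elementary abelian $p$-group. Thus $G$ is metabelian of Hirsch length $2h$, and Proposition \ref{exact} gives $\Fcd_k G=2h+1$.

Choose $u\in S^h$ with $\partial u=s-1$, and set $t=(u,s)\in G$. Then $t(v,q)t^{-1}=(u+sv-qu,q)$. Hence $tEt^{-1}\leq E$, and $t$ acts on $A$ as multiplication by $s$. The ascending union $N=\bigcup_{n\geq0}t^{-n}Et^n$ therefore contains $A$, and it is the preimage of $Q$ in $G$. Since $G/N\cong\Z^h$, Lemma \ref{subadditive} gives the bounds on the Gorenstein dimensions.

It remains to check finite presentability. The ring $S'$ is a noetherian quotient of $\Z\Lambda$, so its submodule $A\leq S'^h$ is finitely generated over $\Z\Lambda$. Let $\chi\colon\Lambda\to\mathbb{R}$ be nonzero, and choose $i$ such that $\chi$ is nonzero on $\langle x_i,s_i\rangle$. The element
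$$\rho=s_i-x_i^2+x_i-1\in\Z\Lambda$$
annihilates $A$. Its support lies in the triangle with vertices $1$, $x_i^2$ and $s_i$ in $\Lambda\otimes\mathbb{R}$, and the vertices have coefficient $\pm1$. A triangle has no parallel sides, so one of $\pm\chi$ attains its minimum on this triangle at a single vertex $w$. Then $\pm w^{-1}\rho=1-\lambda$, where $\lambda$ acts as the identity on $A$ and that one of $\pm\chi$ is positive on the support of $\lambda$. By the theorem of Bieri and Strebel, $G$ is finitely presented.
\end{proof}

\end{document}
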